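\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\brick}{\mathsf{brick}\hspace{.01in}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Filt}{\operatorname{\mathsf{Filt}}}
\newcommand{\FPdim}{\mathsf{FPdim}\hspace{.01in}}
\renewcommand{\mod}{\mathsf{mod}\hspace{.03in}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\cU}{\mathcal{U}}
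\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\backslash}

\begin{document}
\title[Picture groups are Helly]{Picture groups of $\tau$-tilting finite algebras are Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polygons in the lattice of torsion classes of a $\tau$-tilting finite algebra determine both the arrows between distinct members of a semibrick and the relations of the picture group. First, we prove that the picture group of every $\tau$-tilting finite algebra is a Helly group. Hence it is biautomatic and satisfies the Farrell--Jones and coarse Baum--Connes conjectures. Secondly, as the main step, we show that forward Hom-orthogonal sequences of bricks give a finite Garside family in the picture monoid. Thirdly, we answer the question of Adachi and Kase on Frobenius--Perron dimensions of Brauer tree algebras.
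\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a $\tau$-tilting finite algebra, so that the torsion classes in $\mod A$ form a finite lattice $\tors A$. Adachi and Kase \cite{AK25} studied the Frobenius--Perron dimension of $A$ through this lattice. Their method rests on one fact: any two members $S,T$ of a semibrick span a polygon in $\tors A$, and the shape of the polygon tells whether the Ext-quiver has an arrow from $S$ to $T$.

The same polygons define a group. Each edge of the Hasse quiver of $\tors A$ is labeled by a brick. The \emph{picture group} $G(A)$ is generated by the bricks, subject to the relations saying that the two sides of each polygon have the same product. It was introduced for Dynkin quivers by Igusa, Todorov and Weyman \cite{ITW16}, and for $\tau$-tilting finite algebras by Hanson and Igusa \cite{HI21a}, who showed that it is the fundamental group of a finite cube complex.

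Much of the work on $G(A)$ asks whether it is non-positively curved. The cube complex is locally $\mathrm{CAT}(0)$ for hereditary algebras of finite type \cite{IT22} and for Nakayama algebras \cite{HI21a}. The same holds for algebras with at most three simple modules over many fields \cite{BH22,BHK25}. Over an algebraically closed field, it holds whenever $2$-term simple-minded collections are governed by a pairwise compatibility condition \cite{Bo26}. This condition, however, fails for a gentle algebra with four simple modules \cite{HI21b}, and for all preprojective algebras of Dynkin type of rank at least four \cite{BH22}. To our knowledge, no form of non-positive curvature has been established for $G(A)$ in general.

Our first aim is to provide one. A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A group is \emph{Helly} if it acts properly and cocompactly on a locally finite Helly graph. Examples are hyperbolic groups, groups acting geometrically on $\mathrm{CAT}(0)$ cube complexes \cite{CCGHO25}, and Artin groups of type FC \cite{HO21}.

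\begin{theorem}[Theorem \ref{thm:helly}]\label{intro:helly}
Let $A$ be a $\tau$-tilting finite algebra over an arbitrary field. Then $G(A)$ has an explicit finite generating set whose Cayley graph is Helly. In particular, $G(A)$ is a Helly group.
\end{theorem}

The general theory of Helly groups then gives the following.

\begin{corollary}[Corollary \ref{cor:helly}]
The picture group of a $\tau$-tilting finite algebra is biautomatic. Thus its word and conjugacy problems are solvable and its Dehn function is at most quadratic. It acts geometrically on a proper injective metric space, and it satisfies the Farrell--Jones conjecture with finite wreath products and the coarse Baum--Connes conjecture.
\end{corollary}

We do not decide whether $G(A)$ is always a $\mathrm{CAT}(0)$ group.

Our second aim, from which Theorem \ref{intro:helly} follows, is to describe divisibility in the monoid $M(A)$ having the same presentation as $G(A)$. Whether a sequence of bricks labels a chain in $\tors A$ is a global question. We use instead the larger class of all sequences $S_{1},\ldots,S_{r}$ with $\Hom_{A}(S_{i},S_{j})=0$ for $i<j$, which is pairwise by its very definition. Let $\Sigma(A)\subseteq M(A)$ be the set of their products.

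\begin{theorem}[Theorem \ref{thm:monoid}]
Let $A$ be a $\tau$-tilting finite algebra. Then $M(A)$ is a noetherian gcd-monoid satisfying the $3$-Ore condition. The set $\Sigma(A)$ is finite, and it is closed under factors and under those left and right least common multiples which exist.
\end{theorem}

Several ideas in the proofs are borrowed. Forward Hom-orthogonal sequences are familiar from the description of maximal green sequences, see \cite[Appendix]{KD20}. The induction in Proposition \ref{prop:garside} goes back to Garside \cite{Ga69}, and the grids in Subsection \ref{subsec:grid} are a case of word reversing \cite{DDGKM15}. The $3$-Ore condition is due to Dehornoy \cite{De17}, whose main theorem we use. Our passage from intervals to Helly graphs follows Huang and Osajda \cite{HO21}, and a related criterion for semilattices is due to Haettel \cite{Ha24}.

Our third aim concerns the Frobenius--Perron dimension itself. The following result answers \cite[Question 3.8]{AK25} affirmatively. Its proof is independent of the results above.

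\begin{theorem}[Theorem \ref{thm:brauer}]
Let $A$ be a multiplicity-free Brauer tree algebra with $n\geq 2$ edges. Then
\begin{align}
1=\FPdim(A_{\mathrm{star}})\leq \FPdim(A)\leq \FPdim(A_{\mathrm{line}})=2\cos\frac{\pi}{n+1},\notag
\end{align}
where $A_{\mathrm{star}}$ and $A_{\mathrm{line}}$ are given by the star and the line with $n$ edges.
\end{theorem}

\subsection*{Notation and convention}
We fix a field $\Bbbk$, which is arbitrary except in Section \ref{sec:brauer}. Algebras and right modules are finite-dimensional over $\Bbbk$, and modules are considered up to isomorphism. For classes $\mathcal{X},\mathcal{Y}$ of modules, $\mathcal{X}\ast\mathcal{Y}$ consists of the modules having a submodule in $\mathcal{X}$ with quotient in $\mathcal{Y}$. This operation is associative. We write $\Filt\mathcal{X}$ for the extension closure of $\mathcal{X}$, and $\mathcal{X}^{\perp}$ for the class of modules $Y$ with $\Hom_{A}(\mathcal{X},Y)=0$.

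If $w=xyz$ in a monoid, then $y$ is a \emph{factor} of $w$. If $w=xy$, then $x$ is a \emph{left divisor} of $w$ and $w$ is a \emph{right multiple} of $x$. A \emph{right lcm} of two elements is a common right multiple which left-divides all the others. The opposite notions are defined symmetrically.

\section{Preliminaries}

In this section, we collect the facts on torsion classes, posets, monoids and graphs that will be needed. Until the end of Section \ref{sec:helly}, $A$ denotes a $\tau$-tilting finite algebra.

\subsection{Semibricks and torsion classes}

A \emph{brick} is a module whose endomorphism ring is a division ring. Two bricks $S,T$ are \emph{orthogonal} if $\Hom_{A}(S,T)=0=\Hom_{A}(T,S)$, and a \emph{semibrick} is a set of pairwise orthogonal bricks. The set $\brick(A)$ of bricks is finite \cite{DIJ19}. For a semibrick $\cS$, the category $\Filt\cS$ is a wide subcategory with set of simple objects $\cS$ \cite{R76}. Every wide subcategory $\cW$ is equivalent to the module category of a $\tau$-tilting finite algebra \cite[Theorems 4.12 and 4.18]{DIRRT23}. So its torsion classes form a finite lattice $\tors\cW$.

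\begin{proposition}[{\cite{DIRRT23}, \cite[Theorems 4.2 and 5.2]{AP22}}]\label{prop:label}
Let $\cW$ be a wide subcategory of $\mod A$ and let $\cU\in\tors\cW$.
\begin{itemize}
\item[(1)] If $\cV$ covers $\cU$, then $\cV\cap\cU^{\perp}=\Filt S$ for a unique brick $S$, called the \emph{label} of this cover.
\item[(2)] Let $\cV_{1},\ldots,\cV_{r}$ be distinct upper covers of $\cU$, with labels $S_{1},\ldots,S_{r}$. Then $\cS=\{S_{1},\ldots,S_{r}\}$ is a semibrick with $r$ elements, and $\cV\mapsto\cV\cap\cU^{\perp}$ is a label-preserving isomorphism
\begin{align}
[\cU,\cV_{1}\vee\cdots\vee\cV_{r}]\rightarrow\tors(\Filt\cS).\notag
\end{align}
\item[(3)] If $\cW$ has exactly two simple objects $S,T$, then $\tors\cW$ has exactly two maximal chains. Read from the bottom, the labels of one of them start with $S$ and end with $T$, and those of the other start with $T$ and end with $S$.
\end{itemize}
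\end{proposition}

Let $S_{1},\ldots,S_{r}$ be the labels of a maximal chain in an interval $[\cU,\cV]$ of $\tors\cW$, read from the bottom. By part (1) and the canonical sequences of torsion pairs, we have
\begin{align}\label{eq:chain}
\Hom_{A}(S_{i},S_{j})=0\quad(i<j),\qquad \cV\cap\cU^{\perp}=\Filt S_{1}\ast\cdots\ast\Filt S_{r}.
\end{align}

\subsection{Picture monoids and picture groups}

For orthogonal bricks $S,T$, let $w(S,T)$ be the word formed by the labels of the maximal chain of $\tors(\Filt\{S,T\})$ whose first label is $S$. We write $w(S,T)=S\,\theta(S,T)$.

\begin{definition}
The \emph{picture monoid} $M(A)$ and the \emph{picture group} $G(A)$ are the monoid and the group generated by $\brick(A)$ with the relations
\begin{align}
w(S,T)=w(T,S)\qquad\text{for all orthogonal bricks $S,T$.}\notag
\end{align}
Replacing a subword $w(S,T)$ of a word by $w(T,S)$ is called a \emph{move}.
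\end{definition}

By Proposition \ref{prop:label}(2), these are the polygon relations of \cite{HI21a}. Note that $\theta(S,T)=T$ if and only if $\Ext^{1}_{A}(S,T)=0$, so the presentation records the quivers used in \cite{AK25}. The $\Bbbk$-duality reverses chains of torsion classes and preserves their labels. Hence it gives an anti-isomorphism
\begin{align}\label{eq:dual}
M(A)\rightarrow M(A^{\mathrm{op}}).
\end{align}

\begin{lemma}\label{lem:interval}
Let $\cW$ be a wide subcategory and let $\cU\subseteq\cV$ in $\tors\cW$. The product in $M(A)$ of the labels along a maximal chain of $[\cU,\cV]$ does not depend on the chain. We denote it by $\langle\cU,\cV\rangle$.
\end{lemma}

\begin{proof}
We use induction on the size of the interval. Consider two maximal chains, starting with the covers $\cV_{1}$ and $\cV_{2}$ of $\cU$. If $\cV_{1}=\cV_{2}$, the induction hypothesis applies. Otherwise, let $S,T$ be the labels and put $\cV'=\cV_{1}\vee\cV_{2}$. By the induction hypothesis and Proposition \ref{prop:label}(2), the two products are $w(S,T)\langle\cV',\cV\rangle$ and $w(T,S)\langle\cV',\cV\rangle$, which are equal.
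\end{proof}

\subsection{Finite posets}

We need three principles which reduce statements on a finite poset to statements on covers.

\begin{lemma}\label{lem:poset}
Let $L$ be a finite poset with a least element $0$ and a greatest element $\infty$.
\begin{itemize}
\item[(1)] If any two upper covers of a common element have a join, then $L$ is a lattice.
\item[(2)] Let $L$ be a lattice and $D\subseteq L$ a lower set. Assume that $y\vee y'\in D$ whenever $y,y'\in D$ cover a common element. Then $D$ is closed under joins of two elements.
\item[(3)] Let $L$ be a lattice, and call a subset \emph{bounded} if its join is not $\infty$. Assume that any three pairwise bounded upper covers of a common element form a bounded set. Then any three pairwise bounded elements form a bounded set.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is \cite[Lemma 2.1]{BEZ90}.

(2) We show by downward induction on $g\in D$ that $a\vee b\in D$ for all $a,b\in D$ above $g$. We may assume $a,b>g$. Choose upper covers $x\leq a$ and $y\leq b$ of $g$. Then $x\vee y\in D$. The induction hypothesis at $x$ gives $a\vee y=a\vee(x\vee y)\in D$. The one at $y$ then gives $a\vee b=(a\vee y)\vee b\in D$.

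(3) We argue by downward induction on a common lower bound $g$ of pairwise bounded elements $a,b,c$. We may assume $a,b,c>g$. Choose upper covers $x\leq a$, $y\leq b$ and $z\leq c$ of $g$. By assumption, $x\vee y\vee z\neq\infty$. We apply the induction hypothesis three times.
\begin{itemize}
\item The elements $x\vee y$, $b$, $y\vee z$ lie above $y$ and are pairwise bounded. Hence $x\vee b\vee z\neq\infty$.
\item The elements $x\vee z$, $c$, $b\vee z$ lie above $z$ and are pairwise bounded. Hence $x\vee b\vee c\neq\infty$.
\item The elements $a$, $x\vee b$, $x\vee c$ lie above $x$ and are pairwise bounded. Hence $a\vee b\vee c\neq\infty$.\qedhere
\end{itemize}
\end{proof}

\subsection{Monoids and Helly graphs}

A \emph{gcd-monoid} is a cancellative monoid with no invertible element other than $1$, in which any two elements have a greatest common left divisor and a greatest common right divisor. It is \emph{noetherian} if it has no infinite sequence in which each term is a proper factor of the previous one. It satisfies the \emph{$3$-Ore condition} if any three elements which pairwise have common right multiples have a common right multiple, and likewise for left multiples.

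\begin{proposition}[{\cite[Theorem 5.5]{De17}}]\label{prop:dehornoy}
Let $M$ be a noetherian gcd-monoid satisfying the $3$-Ore condition, and let $G$ be its enveloping group.
\begin{itemize}
\item[(1)] The natural map $M\rightarrow G$ is injective.
\item[(2)] Let $a,b,c,d\in M$ satisfy $ab^{-1}=cd^{-1}$ in $G$. If $a$ and $b$ have no common right divisor other than $1$, then $c=ae$ and $d=be$ for some $e\in M$.
\end{itemize}
\end{proposition}

The cited theorem says that each element of $G$ is represented by a unique irreducible multifraction. The statements above are its cases of depth at most two, where $a/b$ is irreducible exactly when $a$ and $b$ have trivial right gcd.

A graph is \emph{clique-Helly} if every family of pairwise intersecting maximal cliques has a common vertex. Its \emph{clique complex} is the simplicial complex whose simplices are the cliques. We use the following local-to-global theorem.

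\begin{proposition}[{\cite{CCHO20}}]\label{prop:ccho}
A connected locally finite graph is Helly if it is clique-Helly and its clique complex is simply connected.
\end{proposition}

\section{Divisibility in the picture monoid}

In this section, we determine the divisibility structure of $M(A)$. A word $S_{1}\cdots S_{r}$ in bricks is called \emph{forward orthogonal} if $\Hom_{A}(S_{i},S_{j})=0$ for all $i<j$. Let $\Sigma=\Sigma(A)$ be the set of elements of $M(A)$ represented by such words, the empty word included.

\begin{theorem}\label{thm:monoid}
The pair $(M,\Sigma)=(M(A),\Sigma(A))$ has the following properties.
\begin{itemize}
\item[(G1)] $M$ is a noetherian gcd-monoid.
\item[(G2)] $\Sigma$ is finite, contains $1$ and is closed under factors. Moreover, $M$ has a presentation in which the generators and both sides of every relation represent elements of $\Sigma$.
\item[(G3)] If two elements of $\Sigma$ have a common right (respectively, left) multiple, then they have a right (respectively, left) lcm, and it belongs to $\Sigma$.
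\item[(G4)] $M$ satisfies the $3$-Ore condition.
\end{itemize}
\end{theorem}

\begin{example}
Let $A$ be the path algebra of type $\mathsf{A}_{2}$. Its bricks form a non-split exact sequence $0\rightarrow S\rightarrow P\rightarrow T\rightarrow 0$. The only relation is $ST=TPS$, and
\begin{align}
\Sigma=\{1,\ S,\ P,\ T,\ TP,\ PS,\ TS,\ ST\}.\notag
\end{align}
The word $TS$ does not label any chain of covers in $\tors A$. Thus $\Sigma$ is larger than the set of elements $\langle\cU,\cV\rangle$.
\end{example}

\subsection{Forward orthogonal words}

For a word $S_{1}\cdots S_{r}$, we put
\begin{align}
\cF(S_{1}\cdots S_{r}):=\Filt S_{1}\ast\cdots\ast\Filt S_{r}.\notag
\end{align}
By \eqref{eq:chain}, $\cF(w(S,T))=\Filt\{S,T\}=\cF(w(T,S))$. Hence $\cF(x)$ is well defined for $x\in M(A)$, and $\cF(xy)=\cF(x)\ast\cF(y)$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
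\item[(1)] Every word representing an element of $\Sigma$ is forward orthogonal.
\item[(2)] We have $xy\in\Sigma$ if and only if $x,y\in\Sigma$ and $\Hom_{A}(\cF(x),\cF(y))=0$.
\item[(3)] The property \textup{(G2)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
The word $w(S,T)$ is forward orthogonal by \eqref{eq:chain}. Its letters lie in $\Filt\{S,T\}$ and include both $S$ and $T$. So a module has no non-zero map to (respectively, from) the letters of $w(S,T)$ if and only if it has none to (respectively, from) $S$ and $T$. This condition is symmetric in $S$ and $T$. Therefore moves preserve forward orthogonality, which proves (1), and (2) follows. The letters of a forward orthogonal word are distinct, so $\Sigma$ is finite. The rest of (3) is now clear.
\end{proof}

For $x\in\Sigma$, let $\|x\|$ be the maximal length of a word representing $x$. It is finite by Lemma \ref{lem:basic}(1), and $\|xy\|\geq\|x\|+\|y\|$ whenever $xy\in\Sigma$.

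The next lemma shows that the possible first letters of an element of $\Sigma$ form a semibrick.

\begin{lemma}\label{lem:first}
If distinct bricks $S$ and $T$ left-divide an element $x\in\Sigma$, then they are orthogonal.
\end{lemma}

\begin{proof}
Write $x=Su=Tv$. By symmetry, it suffices to show $\Hom_{A}(S,T)=0$. Suppose not. Since $T\in\cF(x)=\Filt S\ast\cF(u)$, there is an exact sequence
\begin{align}
0\rightarrow T'\rightarrow T\rightarrow T''\rightarrow 0\notag
\end{align}
with $T'\in\Filt S$ and $T''\in\cF(u)$. We have $T'\neq 0$, because $\Hom_{A}(S,\cF(u))=0$. We also have $T''\neq 0$, because $S$ is the only brick in $\Filt S$.

Now $T''\in\cF(u)\subseteq\cF(x)=\Filt T\ast\cF(v)$. As $T''$ is shorter than $T$, it has no non-zero submodule in $\Filt T$. Hence $T''\in\cF(v)$, and so $\Hom_{A}(T,T'')=0$. This is impossible, since $T''$ is a non-zero quotient of $T$.
\end{proof}

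\begin{proposition}\label{prop:garside}
Let $x=Su=Tv\in\Sigma$, where $S,T$ are bricks and $u,v\in M(A)$.
\begin{itemize}
\item[(1)] If $S=T$, then $u=v$.
\item[(2)] If $S\neq T$, then $u=\theta(S,T)z$ and $v=\theta(T,S)z$ for some $z\in M(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $\|x\|$. The induction hypothesis has two consequences for an element $y\in\Sigma$ with $\|y\|<\|x\|$.
\begin{itemize}
\item[(a)] If $y=ab=ac$, then $b=c$.
\item[(b)] Let $\cW$ be a wide subcategory and $\cU\subseteq\cV_{1},\cV_{2}$ in $\tors\cW$. If $\langle\cU,\cV_{1}\rangle$ and $\langle\cU,\cV_{2}\rangle$ left-divide $y$, then so does $\langle\cU,\cV_{1}\vee\cV_{2}\rangle$.
\end{itemize}
For (a), cancel the letters of $a$ one at a time by (1). For (b), let $D$ be the set of all $\cV\in[\cU,\cW]$ such that $\langle\cU,\cV\rangle$ left-divides $y$. This is a lower set. Suppose that distinct $\cV',\cV''\in D$ cover $\cV\in D$, with labels $S',S''$, and write $y=\langle\cU,\cV\rangle y'$. By (a), both $S'$ and $S''$ left-divide $y'$. By (2) for $y'$, so does $w(S',S'')$, which equals $\langle\cV,\cV'\vee\cV''\rangle$ by Proposition \ref{prop:label}(2). Thus $\cV'\vee\cV''\in D$, and (b) follows from Lemma \ref{lem:poset}(2).

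Consider the pairs $(S,u)$ with $S$ a brick and $Su=x$. Write $(S,u)\sim(T,v)$ if the conclusion of the proposition holds for them. This relation is reflexive and symmetric. Two words for $x$ which differ by one move give related pairs: we are in case (2) if the move involves the first letter, and in case (1) otherwise. So it is enough to prove that $\sim$ is transitive.

Let $(S,u)\sim(R,y)\sim(T,v)$. We may assume $R\neq S,T$. Then there are $z_{1},z_{2}$ with
\begin{align}
u=\theta(S,R)z_{1},\qquad y=\theta(R,S)z_{1}=\theta(R,T)z_{2},\qquad v=\theta(T,R)z_{2}.\notag
\end{align}
Note that $\|y\|<\|x\|$. If $S=T$, then $z_{1}=z_{2}$ by (a), and hence $u=v$.

Assume $S\neq T$. By Lemma \ref{lem:first}, $\{R,S,T\}$ is a semibrick. Put $\cW=\Filt\{R,S,T\}$. The Serre subcategories $\cW_{R}=\Filt R$, $\cW_{RS}=\Filt\{R,S\}$, and so on, are torsion classes in $\cW$. We have $\theta(R,S)=\langle\cW_{R},\cW_{RS}\rangle$, and similarly for the other pairs. Since $\cW_{RS}\vee\cW_{RT}=\cW$, it follows from (b) that $y=\langle\cW_{R},\cW\rangle z$ for some $z$. By Lemma \ref{lem:interval} and (a), we get
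\begin{align}
z_{1}=\langle\cW_{RS},\cW\rangle z,\qquad z_{2}=\langle\cW_{RT},\cW\rangle z.\notag
\end{align}
Using Lemma \ref{lem:interval} again, we obtain
\begin{align}
u&=\langle\cW_{S},\cW\rangle z=\theta(S,T)\langle\cW_{ST},\cW\rangle z,\notag\\
v&=\langle\cW_{T},\cW\rangle z=\theta(T,S)\langle\cW_{ST},\cW\rangle z.\notag
\end{align}
Therefore $(S,u)\sim(T,v)$.
\end{proof}

In particular, $ab=ac\in\Sigma$ implies $b=c$. We use this cancellation freely below.

\subsection{The lattice of forward orthogonal elements}

Left divisibility is a partial order $\leq$ on $\Sigma$, since $\|\cdot\|$ increases strictly along proper divisibility. Let $\widehat{\Sigma}$ be obtained from $\Sigma$ by adjoining a greatest element $\infty$.

\begin{proposition}\label{prop:lattice}
The following statements hold.
\begin{itemize}
\item[(1)] $\widehat{\Sigma}$ is a lattice.
\item[(2)] Let $ga,gb\in\Sigma$. Then $ga\vee gb\neq\infty$ if and only if $a\vee b\neq\infty$. In this case, $ga\vee gb=g(a\vee b)$.
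\item[(3)] If $a,b,c\in\Sigma$ pairwise have an upper bound in $\Sigma$, then $a\vee b\vee c\neq\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Every upper cover of $g$ in $\Sigma$ has the form $gS$ for a brick $S$. Let $gS\neq gT$ be two of them. If they have no upper bound in $\Sigma$, their join is $\infty$. If $gy\in\Sigma$ is an upper bound, then $S$ and $T$ left-divide $y$. By Lemma \ref{lem:first} and Proposition \ref{prop:garside}, they are orthogonal and $w(S,T)$ left-divides $y$. Hence
\begin{align}\label{eq:join}
gS\vee gT=g\,w(S,T).
\end{align}
Now Lemma \ref{lem:poset}(1) applies.

(2) If $gy\in\Sigma$ is an upper bound of $ga$ and $gb$, then $y$ is an upper bound of $a$ and $b$. So it remains to show that $g(a\vee b)\in\Sigma$ when $a\vee b\neq\infty$. Consider the lower set $D=\{c\leq a\vee b\mid gc\in\Sigma\}$ of the lattice $[1,a\vee b]$. Let $cS,cT\in D$ be distinct upper covers of $c$. By Lemma \ref{lem:basic}(2), there is no non-zero map from $\cF(g)$ to $\cF(c)$, $S$ or $T$. Hence there is none to $\cF(c\,w(S,T))=\cF(c)\ast\Filt\{S,T\}$. By \eqref{eq:join} and Lemma \ref{lem:basic}(2), we get $cS\vee cT\in D$. Thus $a\vee b\in D$ by Lemma \ref{lem:poset}(2).

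(3) By Lemma \ref{lem:poset}(3), it suffices to treat three distinct upper covers $gR,gS,gT$ of an element $g$. As in (1), the bricks $R,S,T$ are pairwise orthogonal. Put $\cW=\Filt\{R,S,T\}$ and $d=\langle 0,\cW\rangle$. By \eqref{eq:chain}, $d\in\Sigma$ and $\cF(d)=\cW$. Since $\Hom_{A}(\cF(g),\cW)=0$, we have $gd\in\Sigma$. Each of $R,S,T$ left-divides $d$, so $gd$ is the required upper bound.
\end{proof}

For $a,b\in\Sigma$ with $a\vee b\neq\infty$, we define $a\bs b\in\Sigma$ by $a(a\bs b)=a\vee b$. Otherwise $a\bs b$ is undefined.

\begin{lemma}\label{lem:complement}
Let $a,b,c\in\Sigma$ with $ab\in\Sigma$. Then $(ab)\bs c$ is defined if and only if $a\bs c$ and $b\bs(a\bs c)$ are defined. In this case,
\begin{align}
(ab)\bs c=b\bs(a\bs c),\qquad c\bs(ab)=(c\bs a)\bigl((a\bs c)\bs b\bigr).\notag
\end{align}
\end{lemma}

\begin{proof}
If $a\vee c=\infty$, then $ab\vee c=\infty$. Otherwise, $ab\vee c=ab\vee a(a\bs c)$. By Proposition \ref{prop:lattice}(2), this is different from $\infty$ exactly when $b\vee(a\bs c)$ is, and then it equals
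\begin{align}
ab\bigl(b\bs(a\bs c)\bigr)=a(a\bs c)\bigl((a\bs c)\bs b\bigr)=c(c\bs a)\bigl((a\bs c)\bs b\bigr).\notag
\end{align}
Both formulas follow by cancellation.
\end{proof}

\subsection{Least common multiples}\label{subsec:grid}

We extend the operation $\bs$ from $\Sigma$ to $M(A)$. For $u\in M(A)$, let $\ell(u)$ be the least number of elements of $\Sigma$ whose product is $u$.

\begin{proposition}\label{prop:lcm}
The monoid $M(A)$ is left cancellative. If $u,v\in M(A)$ have a common right multiple, then they have a right lcm $u(u\bs v)=v(v\bs u)$, where $\ell(u\bs v)\leq\ell(v)$. For $u,v\in\Sigma$, this lcm is $u\vee v\in\Sigma$.
\end{proposition}

\begin{proof}
A \emph{contraction} of a finite sequence in $\Sigma$ either deletes an entry $1$, or replaces consecutive entries $a,b$ such that $ab\in\Sigma$ by the entry $ab$. Both sides of a defining relation of $M(A)$ contract to the same single entry. Hence two sequences have the same product if and only if they are connected by contractions and their inverses.

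Let $\mathbf{u}$ and $\mathbf{v}$ be sequences in $\Sigma$, of lengths $p$ and $q$. Write $\mathbf{u}$ down the left side and $\mathbf{v}$ along the top of a $p\times q$ grid. Starting from the top left corner, fill in the squares by the following rule: a square with left side $a$ and top $b$ receives the bottom $a\bs b$ and the right side $b\bs a$. If all of these are defined, let $\mathbf{u}\bs\mathbf{v}$ and $\mathbf{v}\bs\mathbf{u}$ be the bottom and the right side of the grid.

Apply Lemma \ref{lem:complement} column by column, together with $1\bs c=c$ and $c\bs 1=1$. We see that a contraction of $\mathbf{u}$ does not affect whether the grid can be filled, leaves $\mathbf{u}\bs\mathbf{v}$ unchanged, and changes $\mathbf{v}\bs\mathbf{u}$ by a contraction. The same holds with $\mathbf{u}$ and $\mathbf{v}$ exchanged. Thus we obtain a well-defined partial operation $\bs$ on $M(A)$, extending the one on $\Sigma$. By construction, it satisfies $\ell(u\bs v)\leq\ell(v)$ and
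\begin{align}
u(u\bs v)=v(v\bs u),\qquad u\bs u=1,\qquad 1\bs y=y,\qquad u\bs(vy)=(u\bs v)\bigl((v\bs u)\bs y\bigr),\notag
\end{align}
where one side of the last equality is defined if and only if the other is.

In particular, $u\bs(ux)$ is always defined and equal to $x$. This proves left cancellativity. If $ux=vy$, then $u\bs(vy)=x$ is defined. Hence $u\bs v$ is defined and left-divides $x$. Therefore $u(u\bs v)$ is a right lcm of $u$ and $v$.
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{thm:monoid}]
The anti-isomorphism \eqref{eq:dual} sends $\Sigma(A)$ onto $\Sigma(A^{\mathrm{op}})$. So the opposite of each statement proved above also holds. In particular, $M(A)$ is cancellative, and (G3) follows from Proposition \ref{prop:lcm}. The property (G2) is Lemma \ref{lem:basic}(3).

(G1) Both sides of each relation are non-empty, so $1$ is the only invertible element. We show by induction on $\ell(m)$ that each $m\in M(A)$ has finitely many left divisors. Write $m=am'$ with $a\in\Sigma$ and $\ell(m')<\ell(m)$. For a left divisor $d$ of $m$, we have $d(d\bs a)=a(a\bs d)$. Here $d\bs a\in\Sigma$, and $a\bs d$ left-divides $m'$. These two elements determine $d$ by right cancellativity, so there are finitely many possibilities for $d$.

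Consequently, the common left divisors of two elements form a finite set closed under right lcms, and its greatest element is a left gcd. Right gcds exist by symmetry. Moreover, each element has finitely many factors. If $m=xmy$, then all powers of $x$ left-divide $m$. This forces $x=1$, and then $y=1$. Hence $M(A)$ is noetherian.

(G4) Suppose that $a,b,c$ pairwise have common right multiples. We use induction on $\ell(a)+\ell(b)+\ell(c)$. If $a,b,c\in\Sigma$, the claim follows from (G3) and Proposition \ref{prop:lattice}(3). Otherwise, we may assume that $a=a_{1}a_{2}$ with $\ell(a_{1}),\ell(a_{2})<\ell(a)$. By induction, $a_{1},b,c$ have a common right multiple, and hence so do $a_{1}\bs b$ and $a_{1}\bs c$. Since $a$ and $b$ have a common right multiple, so do $a_{2}$ and $a_{1}\bs b$. The same is true of $a_{2}$ and $a_{1}\bs c$. By induction again, $a_{2}$, $a_{1}\bs b$ and $a_{1}\bs c$ have a common right multiple $y$. Then $a_{1}y$ is a common right multiple of $a,b,c$. The statement for left multiples follows by symmetry.
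\end{proof}

\section{The Helly property of picture groups}\label{sec:helly}

In this section, we prove Theorem \ref{intro:helly}. Only the properties (G1)--(G4) are needed, so we state the result in that generality.

\begin{theorem}\label{thm:helly}
Let $M$ be a monoid with a subset $\Sigma$ satisfying \textup{(G1)--(G4)}, and let $G$ be its enveloping group. Then the Cayley graph $\Gamma$ of $G$ with respect to the finite set
\begin{align}
\{a^{-1}b\mid \text{$a\neq b$ are left divisors of a common element of $\Sigma$}\}\notag
\end{align}
is Helly. In particular, the picture group of every $\tau$-tilting finite algebra is a Helly group.
\end{theorem}

By Proposition \ref{prop:dehornoy}(1), we may regard $M$ as a submonoid of $G$. For $g,h\in G$, we write
\begin{align}
g\leq h\quad\text{if $g^{-1}h\in M$},\qquad g\preccurlyeq h\quad\text{if $g^{-1}h\in\Sigma$}.\notag
\end{align}
The relation $\leq$ is a partial order on $G$, invariant under left multiplication. In this section, joins, meets and intervals refer to it. A \emph{cell} is an interval $[x,y]$ with $x\preccurlyeq y$. By (G2), each cell is finite and each element of $G$ lies in finitely many cells. Two distinct vertices of $\Gamma$ are adjacent if and only if they lie in a common cell.

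\begin{lemma}\label{lem:order}
The following statements and their order duals hold.
\begin{itemize}
\item[(1)] Two elements of $G$ which have an upper bound have a join.
\item[(2)] If $x\leq x'\leq y'\leq y$ and $x\preccurlyeq y$, then $x'\preccurlyeq y'$.
\item[(3)] Let $x\preccurlyeq y_{i}$ for $i=1,2,3$. If the $y_{i}$ pairwise have upper bounds, then $y_{1}\vee y_{2}\vee y_{3}$ exists and $x\preccurlyeq y_{1}\vee y_{2}\vee y_{3}$.
\end{itemize}
\end{lemma}

\begin{proof}
The properties (G1)--(G4) are left-right symmetric, so it suffices to prove the displayed versions.

(1) Let $ga=hb$ with $a,b\in M$. After cancelling their right gcd, we may assume that $a$ and $b$ have no common right divisor other than $1$. If $gc=hd$ is another upper bound, then $ab^{-1}=g^{-1}h=cd^{-1}$. By Proposition \ref{prop:dehornoy}(2), we have $ga\leq gc$. Thus $ga=g\vee h$.

(2) This holds because $\Sigma$ is closed under factors.

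(3) We may assume $x=1$. Then the upper bounds of each $y_{i}$ are its right multiples in $M$. By (G4), the three elements have a common right multiple. Applying (G3) twice, we see that they have a right lcm which lies in $\Sigma$. This is their join.
\end{proof}

\begin{lemma}\label{lem:cells}
The following statements hold.
\begin{itemize}
\item[(1)] A non-empty finite family of pairwise intersecting cells has a common element.
\item[(2)] If three cells intersect pairwise, then some cell contains all three pairwise intersections.
\item[(3)] Every clique of $\Gamma$ is contained in a cell.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_{i}=[x_{i},y_{i}]$ be finitely many pairwise intersecting cells. Then $x_{i}\leq y_{j}$ for all $i$ and $j$.

(1) By Lemma \ref{lem:order}(1), the elements $x_{i}$ have a join. It lies below every $y_{j}$, and so belongs to every cell.

(2) For $\{i,j,k\}=\{1,2,3\}$, put $p_{k}=x_{i}\vee x_{j}$ and $q_{k}=y_{i}\wedge y_{j}$. Then $C_{i}\cap C_{j}=[p_{k},q_{k}]$. Given indices $k$ and $l$, choose $i\notin\{k,l\}$. We have
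\begin{align}
x_{i}\leq p_{k}\leq q_{l}\leq y_{i},\notag
\end{align}
and hence $p_{k}\preccurlyeq q_{l}$ by Lemma \ref{lem:order}(2). The same choice of $i$ shows that $q_{k},q_{l}$ have the upper bound $y_{i}$, and that $p_{k},p_{l}$ have the lower bound $x_{i}$.

By Lemma \ref{lem:order}(3), the join $q=q_{1}\vee q_{2}\vee q_{3}$ exists and $p_{k}\preccurlyeq q$ for every $k$. By the dual statement, the meet $p=p_{1}\wedge p_{2}\wedge p_{3}$ exists and $p\preccurlyeq q$. The cell $[p,q]$ contains every $[p_{k},q_{k}]$.

(3) A clique $K$ is finite, since $\Gamma$ is locally finite. We use induction on $|K|$, the case $|K|\leq 2$ being clear. Take distinct $v_{1},v_{2},v_{3}\in K$, and cells $C_{i}$ containing $K\setminus\{v_{i}\}$. These cells intersect pairwise, and each element of $K$ lies in at least two of them. So the claim follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helly}]
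The graph $\Gamma$ is connected and locally finite. Cells are cliques, so every maximal clique is a cell by Lemma \ref{lem:cells}(3). A family of pairwise intersecting cells is finite, and therefore $\Gamma$ is clique-Helly by Lemma \ref{lem:cells}(1).

It remains to show that the clique complex is simply connected. Fix a presentation of $M$ as in (G2). It is also a presentation of the group $G$. Each edge of $\Gamma$ lies in a cell $[x,y]$. Both ends of the edge can be reached from $x$ inside this cell by multiplying on the right by generators. As the cell spans a simplex, the edge is homotopic to a path of generator edges. Thus every loop is homotopic to a loop of generator edges, which is a product of conjugates of the defining relations and their inverses. If both sides of a relation represent $a\in\Sigma$, then the corresponding loop based at $g$ lies in the cell $[g,ga]$, and hence is null-homotopic.

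By Proposition \ref{prop:ccho}, $\Gamma$ is Helly. The action of $G$ on its vertices is free and transitive, so $G$ is a Helly group. The last assertion follows from Theorem \ref{thm:monoid}.
\end{proof}

\begin{corollary}\label{cor:helly}
Let $A$ be a $\tau$-tilting finite algebra. Then the following statements hold.
\begin{itemize}
\item[(1)] $G(A)$ is biautomatic. In particular, it has solvable word and conjugacy problems and at most quadratic Dehn function.
\item[(2)] $G(A)$ acts geometrically on a proper injective metric space.
\item[(3)] $G(A)$ satisfies the Farrell--Jones conjecture with finite wreath products and the coarse Baum--Connes conjecture.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite{CCGHO25}, every Helly group has these properties.
\end{proof}

\begin{remark}
Garside monoids with finitely many simple elements satisfy (G1)--(G4), and so do Artin monoids of type FC. For these two classes, Theorem \ref{thm:helly} is due to Huang and Osajda \cite{HO21}, who use the divisors of Garside elements as cells. In $M(A)$, the left and right divisors of $\langle 0,\cW\rangle$ differ already in type $\mathsf{A}_{2}$, so these are not Garside elements. The set $\Sigma(A)$ takes their place.
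\end{remark}

\section{Frobenius--Perron dimension of Brauer tree algebras}\label{sec:brauer}

In this section, $\Bbbk$ is algebraically closed. Recall from \cite{CGWZ19,AK25} that $\FPdim(A)$ is the supremum of the spectral radii $\rho(Q_{\cS})$ of the Ext-quivers of finite semibricks $\cS$.

For a plane tree $\mathsf{T}$ with $n\geq 2$ edges, let $A_{\mathsf{T}}$ be the multiplicity-free Brauer tree algebra and $Q_{\mathsf{T}}$ its Gabriel quiver. The vertices of $Q_{\mathsf{T}}$ are the edges of $\mathsf{T}$. Each vertex of $\mathsf{T}$ of valency at least two contributes one oriented cycle, passing through the edges incident to it.

\begin{theorem}\label{thm:brauer}
For every plane tree $\mathsf{T}$ with $n\geq 2$ edges, we have
\begin{align}
1\leq\FPdim(A_{\mathsf{T}})\leq 2\cos\frac{\pi}{n+1}.\notag
\end{align}
The lower bound is attained by the star and the upper bound by the line.
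\end{theorem}

We first bound the spectral radius of the Gabriel quiver.

\begin{lemma}\label{lem:cactus}
We have $\rho(Q_{\mathsf{T}})\leq 2\cos\frac{\pi}{n+1}$.
\end{lemma}

\begin{proof}
Fix $0<\varphi<\frac{\pi}{n+1}$ and put $x=2\cos\varphi$. For $0\leq m\leq n$, define
\begin{align}
\gamma_{m}:=\frac{\sin m\varphi}{\sin(m+1)\varphi}.\notag
\end{align}
Then $\gamma_{m}=(x-\gamma_{m-1})^{-1}$ and $0=\gamma_{0}<\gamma_{1}<\cdots<\gamma_{n}$. Moreover, $\gamma_{m}\leq 1$ if $2m\leq n$.

Root $\mathsf{T}$ at a leaf. For an edge $e$, let $e_{1},\ldots,e_{r}$ be its children, numbered so that $e\rightarrow e_{1}\rightarrow\cdots\rightarrow e_{r}\rightarrow e$ is a cycle of $Q_{\mathsf{T}}$ when $r>0$. Let $m(e)=1+\sum_{i}m(e_{i})$ be the number of edges in the branch starting with $e$. Define recursively
\begin{align}
f(e):=\begin{cases}\ 0&(r=0),\\ \ g(e_{1})\cdots g(e_{r})&(r>0),\end{cases}\qquad g(e):=\frac{1}{x-f(e)}.\notag
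\end{align}
We claim that $0\leq f(e)\leq\gamma_{m(e)-1}$, and hence that $0<g(e)\leq\gamma_{m(e)}$. This is clear for $r=0$. Let $r>0$ and assume the claim for the children. All the numbers $m(e_{i})$, except possibly a largest one, are at most $(n-1)/2$. The corresponding factors $g(e_{i})$ are at most $1$, and the remaining factor is at most $\gamma_{m(e)-1}$. The claim follows.

Define a positive function $y$ on the edges as follows. It takes the value $1$ on the root edge, and
\begin{align}
y(e_{r})=g(e_{r})y(e),\qquad y(e_{i})=g(e_{i})y(e_{i+1})\quad(i<r).\notag
\end{align}
Then $y(e_{1})=f(e)y(e)$. For a non-root edge $e$, the sum of $y$ over the targets of the arrows starting at $e$ is
\begin{align}
f(e)y(e)+g(e)^{-1}y(e)=x\,y(e).\notag
\end{align}
For the root edge, this sum is $f(e)y(e)<x\,y(e)$. Since $y$ is positive, we get $\rho(Q_{\mathsf{T}})\leq x$. Now let $\varphi$ tend to $\frac{\pi}{n+1}$.
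\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brauer}]
Put $A=A_{\mathsf{T}}$, which is $\tau$-tilting finite, and let $\cS$ be a semibrick. By \cite[Corollary 2.15]{AK25}, $Q_{\cS}$ is the Gabriel quiver of a factor algebra of $\End_{A}(N)$ for some basic $\tau$-tilting pair $(N,P)$. Let $X$ be the corresponding two-term silting complex \cite{AIR14}. Taking $H^{0}$ gives a surjection $\End(X)\rightarrow\End_{A}(N)$. Hence $Q_{\cS}$ is a subquiver of the Gabriel quiver of $\End(X)$.

Since $A$ is symmetric, $X$ is a tilting complex. By \cite{Ri89,GR79}, the algebras derived equivalent to $A$ are multiplicity-free Brauer tree algebras with $n$ edges. So Lemma \ref{lem:cactus} gives $\rho(Q_{\cS})\leq 2\cos\frac{\pi}{n+1}$, which is the upper bound. The lower bound holds because $Q_{\mathsf{T}}$ contains an oriented cycle.

For the line, $Q_{\mathsf{T}}$ is the double of $\mathsf{A}_{n}$, whose spectral radius is $2\cos\frac{\pi}{n+1}$. For the star, $A$ is a cyclic Nakayama algebra, and $\FPdim(A)=1$ by \cite[Theorem 5.1]{AK25}.
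\end{proof}

\begin{thebibliography}{CCGHO25}

\bibitem[AIR14]{AIR14} T.~Adachi, O.~Iyama, I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem[AK25]{AK25} T.~Adachi, R.~Kase, \emph{Frobenius--Perron dimension via $\tau$-tilting theory}, arXiv:2501.05045.

\bibitem[AP22]{AP22} S.~Asai, C.~Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, Algebr. Represent. Theory 25 (2022).

\bibitem[BH22]{BH22} E.~Barnard, E.~J.~Hanson, \emph{Pairwise compatibility for 2-simple minded collections II: preprojective algebras and semibrick pairs of full rank}, Ann. Comb. 26 (2022).

\bibitem[BEZ90]{BEZ90} A.~Bj\"orner, P.~H.~Edelman, G.~M.~Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. 5 (1990).

\bibitem[B\o26]{Bo26} E.~D.~B\o rve, \emph{Picture groups and green sequences from the perspective of Ringel--Hall algebras}, arXiv:2608.29960.

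\bibitem[BHK25]{BHK25} E.~D.~B\o rve, M.~Kaipel, \emph{Bricks and $\tau$-tilting theory under base field extensions}, with an appendix by E.~J.~Hanson, arXiv:2508.01040.

\bibitem[CCGHO25]{CCGHO25} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai, D.~Osajda, \emph{Helly groups}, Geom. Topol. 29 (2025).

\bibitem[CCHO20]{CCHO20} J.~Chalopin, V.~Chepoi, H.~Hirai, D.~Osajda, \emph{Weakly modular graphs and nonpositive curvature}, Mem. Amer. Math. Soc. 268 (2020).

\bibitem[CGWZ19]{CGWZ19} J.~Chen, Z.~Gao, E.~Wicks, J.~J.~Zhang, X.~Zhang, H.~Zhu, \emph{Frobenius--Perron theory of endofunctors}, Algebra Number Theory 13 (2019).

\bibitem[De17]{De17} P.~Dehornoy, \emph{Multifraction reduction I: the 3-Ore case and Artin--Tits groups of type FC}, J. Comb. Algebra 1 (2017), arXiv:1606.08991.

\bibitem[DDGKM15]{DDGKM15} P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer, J.~Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics 22, 2015.

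\bibitem[DIJ19]{DIJ19} L.~Demonet, O.~Iyama, G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019).

\bibitem[DIRRT23]{DIRRT23} L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten, H.~Thomas, \emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem[GR79]{GR79} P.~Gabriel, C.~Riedtmann, \emph{Group representations without groups}, Comment. Math. Helv. 54 (1979).

\bibitem[Ga69]{Ga69} F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969).

\bibitem[Ha24]{Ha24} T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, Algebr. Geom. Topol. 24 (2024).

\bibitem[HI21a]{HI21a} E.~J.~Hanson, K.~Igusa, \emph{$\tau$-cluster morphism categories and picture groups}, Comm. Algebra 49 (2021).

\bibitem[HI21b]{HI21b} E.~J.~Hanson, K.~Igusa, \emph{Pairwise compatibility for 2-simple minded collections}, J. Pure Appl. Algebra 225 (2021).

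\bibitem[HO21]{HO21} J.~Huang, D.~Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021).

\bibitem[IT22]{IT22} K.~Igusa, G.~Todorov, \emph{Which cluster morphism categories are CAT(0)}, arXiv:2203.16679.

\bibitem[ITW16]{ITW16} K.~Igusa, G.~Todorov, J.~Weyman, \emph{Picture groups of finite type and cohomology in type $A_{n}$}, arXiv:1609.02636.

\bibitem[KD20]{KD20} B.~Keller, \emph{A survey on maximal green sequences}, with an appendix by L.~Demonet, Contemp. Math. 758 (2020).

\bibitem[Ri89]{Ri89} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem[R76]{R76} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\end{thebibliography}
\end{document}
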